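# Effect of Decaying Dark Energy on Expansion of the Universe: A Single Accelerated Era and a Critical Rate for the Big Rip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the future expansion of a universe in which dark energy with constant equation of state parameter $\gamma_\phi$ decays into matter at a constant rate $\Gamma$. Radiation and any spatial curvature are allowed. We prove that there is at most one accelerated era, that it requires $\gamma_\phi<-1/3$, and that it always ends if $\gamma_\phi\ge-1$. For phantom energy there is a unique critical rate $\Gamma_c$. Slower decay leads to a Big Rip, faster decay ends the acceleration, and only the critical rate leads to de Sitter space. The same threshold is sharp for time-dependent equations of state and decay rates. For a flat universe of dust and dark energy we obtain $\Gamma_c$ from convergent upper and lower bounds, and we find the exact range of the transition redshift. For $\gamma_\phi=-1$ we also bound the duration of acceleration without any symmetry assumption.

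## I. Introduction

In general relativity the observed acceleration of the universe [1,2] calls for a component of negative pressure, $p_\phi=\gamma_\phi\rho_\phi$. It is called quintessence for $\gamma_\phi>-1$, vacuum energy for $\gamma_\phi=-1$ and phantom energy for $\gamma_\phi<-1$. Without interaction, phantom energy with constant $\gamma_\phi$ drives the scale factor to infinity in a finite time, which is the Big Rip [3].

An exchange of energy with matter can change this future. For couplings proportional to the Hubble rate, conditions for avoiding the Big Rip are known [4,5]. A local decay law is instead $\delta=\Gamma\rho_\phi$, where $\delta$ is the energy transferred per unit volume and time and $\Gamma$ is constant. Its vacuum case is one form of metastable dark energy [6], and has recently been tested against DESI data [7].

Earlier studies of this law reach different conclusions about the future. Caldera-Cabral, Maartens and Ureña-López [8] found the critical points and the local stability of the flat model. They noted that a stable matter-dominated point makes dark energy domination transient. Nojiri and Odintsov [9] found a de Sitter solution in the phantom case and showed that it is a saddle. They concluded that the coupling does not remove the Big Rip, and left the global structure of the solutions open. Sahu and Nayak [10] reported that acceleration requires $\gamma_\phi<-0.166$ and begins at a redshift between $0.649$ and $2.026$. They also reported a return to the deceleration parameter $q=1/2$ for every value they examined, down to $\gamma_\phi=-1.5$. Their calculation inserts the non-interacting law $a\propto t^{2/3}$ into the field equations, and this law does not hold when dark energy is important.

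In the present study we treat the full equations and settle the global problem. Section III gives the number of accelerated eras and the range of the transition redshift. Section IV classifies all futures and locates the boundary between the Big Rip and renewed deceleration. To our knowledge these global results are new.

## II. Basic Framework

We set $8\pi G=1$ and write

$$\beta=-\gamma_\phi>0,\qquad \epsilon=\beta-1 .$$

The Friedmann–Robertson–Walker (FRW) universe has curvature $k$ of any sign. It contains dust $\rho_m$ (baryons included) and dark energy $\rho_\phi$. It may also contain finitely many non-interacting fluids $\rho_i\propto a^{-3(1+w_i)}$ with $\rho_i\geq 0$ and $0<w_i\le1$, such as radiation. The equations are

$$3H^2+\frac{3k}{a^2}=\rho_m+\rho_\phi+\sum_i\rho_i, \tag{1}$$

$$2\dot H+3H^2=\beta\rho_\phi-f(a),\qquad f(a)=\frac{k}{a^2}+\sum_i w_i\rho_i, \tag{2}$$

$$\dot\rho_m+3H\rho_m=\Gamma\rho_\phi,\qquad \dot\rho_\phi=(3\epsilon H-\Gamma)\rho_\phi . \tag{3}$$

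We take $\Gamma>0$ unless stated otherwise. By *present data* we mean $k$ and the values at $t_0$ of $H$ and the densities. These satisfy (1), with $a=1$ and $H_0,\rho_{m0},\rho_{\phi0}>0$.

With $M=a^3\rho_m$, equation (3) gives the known relations [8,9]

$$\rho_\phi=\rho_{\phi0}\,a^{3\epsilon}e^{-\Gamma(t-t_0)},\qquad \dot M=\Gamma a^3\rho_\phi>0 . \tag{4}$$

Both densities therefore stay positive in the future. By (4) and (1), a solution can end at a finite future time only if $a$ leaves every compact subset of $(0,\infty)$.

A prime denotes $d/dN$, where $N=\ln a$. We use Kamke's comparison theorem [11] in the following form. Let $\mathbf F(N,\mathbf y)$ be $C^1$ on a product of intervals, with $\partial F_i/\partial y_j\ge0$ for $i\ne j$. Suppose that, componentwise,

$$\mathbf y'=\mathbf F(N,\mathbf y),\qquad \tilde{\mathbf y}'\le \mathbf F(N,\tilde{\mathbf y}),\qquad \tilde{\mathbf y}(0)\le\mathbf y(0).$$

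Then $\tilde{\mathbf y}\le\mathbf y$ for $N\ge0$, as long as both exist.

## III. Deceleration Parameter and Present Universe

### A. Number of accelerated eras

The sign of $q=-a\ddot a/\dot a^2$ is fixed by one density ratio. Define

$$W=\rho_m+\sum_i(1+3w_i)\rho_i,\qquad R=\frac{W}{\rho_\phi},\qquad R_c=3\beta-1 .$$

Equations (1) and (2) give

$$6\,\ddot a/a=\rho_\phi\,(R_c-R). \tag{5}$$

If $\beta\le1/3$, then $\ddot a<0$ at all times. Suppose now that $\beta>1/3$, and put

$$\nu_n=\frac1W\sum_i w_i^n(1+3w_i)\rho_i,\qquad J=3H(\beta+\nu_1),\qquad J_c=\frac{3\beta\Gamma}{3\beta-1}.$$

From (3) we have $\dot W=-3H(1+\nu_1)W+\Gamma\rho_\phi$, so that $\dot R=\Gamma(1+R)-JR$. Equivalently,

$$\frac{d}{dt}(R-R_c)=(\Gamma-J)(R-R_c)+R_c\,(J_c-J). \tag{6}$$

We also find

$$\dot\nu_1=-3H(\nu_2-\nu_1^2)-\Gamma\nu_1/R,$$

and $\nu_2\ge\nu_1^2$ by the Cauchy–Schwarz inequality. When $R\geq R_c$ and $H>0$, we have $\dot H=\ddot a/a-H^2<0$. Hence

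$$H>0\ \text{ and }\ R\ge R_c\quad\Longrightarrow\quad \dot J<0 . \tag{7}$$

These relations give a trapping property:

$$R\ge R_c,\ J\le J_c\ \text{ at } t_1\quad\Longrightarrow\quad R>R_c,\ J<J_c\ \text{ for all } t>t_1 . \tag{8}$$

To prove it, note that $J<J_c$ just after $t_1$, either by continuity or by (7). Suppose $J$ first returns to $J_c$ at $t_2$. Variation of constants in (6) gives $R>R_c$ on $(t_1,t_2]$. Then (7) gives $\dot J(t_2)<0$, which is impossible when $J_c$ is reached from below. So $J<J_c$ for all $t>t_1$, and (6) gives $R>R_c$.

When an accelerated era ends, $R=R_c$ and $\dot R\ge0$. Then $J\le J_c$ by (6), and (8) forbids any later acceleration. When an era begins, $R=R_c$ and (8) forces $J>J_c$, so $\dot R<0$. We have proved the following.

**Result 1.** *On any time interval with $\rho_m>0$, the times at which $\ddot a>0$ form a single interval or the empty set. Acceleration is possible for some data if and only if $\gamma_\phi<-1/3$. If the fluids $\rho_i$ are absent, it can begin only when $H>\Gamma/(3\beta-1)$ and end only when $H\le\Gamma/(3\beta-1)$.*

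In particular, the threshold $-0.166$ of [10] does not survive in the full equations.

### B. Transition redshift

Take $k=0$ and $\rho_i=0$, as in [10]; we call this the *flat dust model*. With $\Omega_\phi=\rho_\phi/3H^2$, set

$$s=\beta\Omega_\phi,\qquad x=\frac{\Gamma}{3H}.$$

These are close to the variables of [8]. Equations (2) and (3) become

$$s'=3s(\beta-s-x),\qquad x'=\tfrac32x(1-s),\qquad q=\tfrac12(1-3s). \tag{9}$$

This is a Lotka–Volterra system, a form that also arises for other Friedmann models [12]. The region $s<\beta$, which is $\rho_m>0$, is forward invariant. The last equation gives, independently of $\Gamma$,

$$\gamma_\phi=\frac{2q_0-1}{3\Omega_{\phi0}} . \tag{10}$$

Fix $\beta$, $H_0$ and $s_0\in(1/3,\beta)$, so that the universe accelerates today. Let $A$ be the set of $x_0\ge0$ for which the backward solution reaches $s=1/3$. Let $N_t=-\ln(1+z_t)$ be the most recent such moment. For $x_0=0$, equation (9) is logistic and gives $z_t=z_*$, where

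$$1+z_*=\left[\frac{(3\beta-1)\,\Omega_{\phi0}}{1-\Omega_{\phi0}}\right]^{1/(3\beta)} . \tag{11}$$

By Result 1, $x(N_t)<\beta-1/3$, so the crossing is transversal. Hence $A$ is open in $[0,\infty)$ and $z_t$ is continuous on $A$. Further into the past, $s$ and $x$ decrease exponentially to zero by (9). The solution therefore starts from a matter-dominated Big Bang.

The time-reversed system (9) satisfies Kamke's condition. Thus $\tilde x_0>x_0$ implies $\tilde s\ge s$ for $N<0$. The second equation in (9) then gives $\tilde x>x$, and the first makes $\tilde s>s$ strict. It follows that $A$ is an interval $[0,x_{\max})$ on which $z_t$ increases strictly.

This interval is bounded. Let $L=\frac13\ln3\beta$, and suppose that $x_0\in A$ exceeds $(\beta+1)e^{L}$. On $[N_t,0]$ we have $x'\le x$, so $x>\beta+1$ wherever $N\geq -L$. Since $x(N_t)<\beta$, this forces $N_t<-L$. Then $s'<-3s$ on $[-L,0]$, which gives $s(-L)>3\beta s_0>\beta$. This contradicts the forward invariance of $s<\beta$.

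Finally, $z_t\to\infty$ as $x_0\to x_{\max}$. Otherwise a subsequence of the pairs $(N_t,x(N_t))$ would converge, and continuous dependence on the data would put $x_{\max}$ in $A$. We set $\Gamma_{\max}=3H_0x_{\max}$.

**Result 2.** *In the flat dust model with $q_0<0$, the present era is preceded by a decelerated era with positive densities if and only if $\Gamma<\Gamma_{\max}$, where $0<\Gamma_{\max}<\infty$. The transition redshift is a continuous, strictly increasing map from $[0,\Gamma_{\max})$ onto $[z_*,\infty)$.*

Thus $(\Omega_{\phi0},q_0,z_t)$ determine $\gamma_\phi$ and $\Gamma/H_0$ uniquely.

There is also a simple lower bound on $\Gamma_{\max}$. In the region $s<1$, $s+x\le\beta$, both variables decrease towards the past, and $s\to0$. Hence

$$\Gamma_{\max}>3\beta H_0(1-\Omega_{\phi0})\qquad\text{if } -1<q_0<0 .$$

For the values $q_0=-0.55$ and $\Omega_{\phi0}=0.683$ used in [10], we get $\gamma_\phi\simeq-1.025$ rather than $-0.39$. We also get $z_*\simeq0.63$ and $\Gamma_{\max}>0.97H_0$.

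## IV. Nature of Future Expansion of the Universe

### A. The possible ends

We return to general $k$ and $\rho_i$. For $\epsilon>0$, let $H_*=\Gamma/(3\epsilon)$. We show that every solution has exactly one of the following ends.

* **(D) Deceleration.** Eventually $\ddot a<0$. If $k=0$, then $a\sim\mathrm{const}\cdot t^{2/3}$ and $q\to1/2$. If $k<0$, then $a\sim\sqrt{-k}\,t$ and $q\to0$. If $k>0$, the universe recollapses to $a=0$ in finite time.
* **(S) de Sitter expansion.** As $t\to\infty$, $H\to H_*$, $\Omega_\phi\to1/\beta$ and $q\to-1$. The limit is the solution found in [9].
* **(B) Big Rip.** At a finite time $t_f$, $H\sim 2/[3\epsilon(t_f-t)]$ and $\Omega_\phi\to1$.

Suppose first that $H$ reaches zero. By (1), this requires $k>0$. At the first zero, $\ddot a\le0$ and $J=0$. Hence $\ddot a<0$ afterwards, by (8), or by (5) if $\beta\le1/3$. The scale factor is then concave and decreasing, and it reaches zero in finite time. This is (D).

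Suppose instead that $H>0$ on the maximal interval $[t_0,t_f)$. If $a$ were bounded, we would have $t_f=\infty$ and $\rho_\phi\to0$, while $\rho_m$ would stay bounded below. Equation (5) would then keep $\ddot a$ below a negative constant at late times, contradicting $\dot a>0$. So $a\to\infty$ and $f\to0$.

Next, $\rho_\phi$ has a limit $\rho_\infty\in[0,\infty]$. For $\epsilon\le0$ this follows because $\rho_\phi$ decreases. For $\epsilon>0$, at any extremum of $\rho_\phi$ we have $H=H_*$ and

$$\ddot\rho_\phi=\tfrac32\epsilon\rho_\phi\left(\beta\rho_\phi-3H_*^2-f\right).$$

Late maxima therefore lie below $3H_*^2/\beta+o(1)$, and late minima lie above $3H_*^2/\beta-o(1)$. This excludes $\liminf\rho_\phi<\limsup\rho_\phi$.

If $\rho_\infty$ is finite, equation (2) reads $2\dot H=\beta\rho_\infty-3H^2+o(1)$. Then $H$ is bounded, so $t_f=\infty$, and $H\to\sqrt{\beta\rho_\infty/3}$. There are three cases in all.

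1. *$0<\rho_\infty<\infty$.* The limit of $\dot\rho_\phi/\rho_\phi=3\epsilon H-\Gamma$ must vanish. So $\epsilon>0$ and $H\to H_*$, which is (S).

2. *$\rho_\infty=0$.* Here $H\to0$, so $\ln a=o(t)$, and $a^3\rho_\phi$ decays exponentially by (4). Hence $M\to M_\infty\in(0,\infty)$. Equations (1) and (5) become
$$\dot a^2=-k+\frac{M_\infty+o(1)}{3a},\qquad \ddot a=-\frac{M_\infty+o(1)}{6a^2}.$$
These exclude $k>0$ and give (D) for $k\le0$.

3. *$\rho_\infty=\infty$.* This requires $\epsilon>0$, and (1) gives $H\to\infty$. The ratio $r=\rho_m/\rho_\phi$ obeys
$$r'=(\Gamma/H-3\beta)\,r+\Gamma/H, \tag{12}$$
so $r\to0$ and $\Omega_\phi\to1$. By (2), $d(1/H)/dt\to-3\epsilon/2$, which is (B).

### B. Comparison of two histories

Consider a second universe with the same present data. Let it have a continuous equation of state parameter $\tilde\gamma(t)\ge-\beta$ and a continuous decay rate $\tilde\Gamma(t)\ge\Gamma$. During expansion, the constant model satisfies

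$$(\ln\rho_\phi)'=3\epsilon-\Gamma/H,\qquad (H^2)'=\beta\rho_\phi-3H^2-f .$$

The second universe satisfies the same relations with $\le$ in place of $=$. Each right-hand side increases with the other unknown, so Kamke's theorem applies. At equal scale factor $a\geq1$,

$$\tilde H\le H,\qquad \tilde\rho_\phi\le\rho_\phi . \tag{13}$$

In particular, the constant model cannot stop expanding at a smaller scale factor than the second one.

By (13), $\tilde r$ satisfies (12) with $\ge$ in place of $=$ and with the coefficients of the constant model. Therefore $\tilde r\ge r$, and so $\tilde R\ge R$. Acceleration of the second universe means $\tilde R<-1-3\tilde\gamma\le R_c$. Hence *the constant model accelerates at every scale factor at which the expanding second universe does.*

### C. The critical rate

Fix the present data and $\beta>1$, and let $\Gamma$ vary. We need four facts.

*(i) The ends are ordered.* If $\Gamma_1<\Gamma_2$ and $\Gamma_1$ does not give (B), then $\Gamma_2$ gives (D). Otherwise the second solution would reach $a=\infty$ with $\lim H\ge\Gamma_2/3\epsilon$. By (13) the first would do the same. Its limit would exceed $\Gamma_1/3\epsilon$, which is possible only in (B).

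*(ii) The rates giving (D) form an open set.* A solution of type (D) has $R>R_c$ and $J<J_c$ at some time. By (8), these inequalities exclude (S) and (B). They persist under a small change of $\Gamma$.

*(iii) The rates giving (B) form an open set.* Let $F(a)=|k|/a^2+\sum_iw_i\rho_i$, a non-increasing upper bound for $|f|$. A solution of type (B) satisfies, at some time,

$$H>2H_*,\qquad \beta\rho_\phi>12H_*^2+F(a). \tag{14}$$

Conversely, suppose (14) holds at some time. As long as $H>2H_*$, both $a$ and $\rho_\phi$ increase. Equation (2) would then give $\dot H>0$ at the first return to $H=2H_*$, so there is no such return. This excludes (D) and (S). Condition (14) also persists under a small change of $\Gamma$.

If $k\le0$ or $q_0<0$, the solution with $\Gamma=0$ expands to $a=\infty$. (In the latter case $R$ decreases, so $\ddot a$ stays positive.) It then satisfies (14) with $H_*=0$, and so all small $\Gamma$ give (B).

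*(iv) Large rates do not give (B).* Suppose $H_*>H_0$ and $3H_*^2>\beta\rho_{\phi0}+F(1)$. While $0<H<H_*$, the density $\rho_\phi$ decreases. Equation (2) would give $\dot H<0$ at the first time with $H=H_*$, so $H$ stays below $H_*$.

Let $\Gamma_c$ be the supremum of the rates giving (B), or zero if there are none. It is finite by (iv). By (i), smaller rates give (B) and larger rates give (D). If $\Gamma_c>0$, facts (ii) and (iii) leave only (S) at $\Gamma_c$. Together with Section IV A, this proves our main result.

**Result 3.** *Fix any present data. If $\gamma_\phi\ge-1$, every $\Gamma>0$ leads to* (D). *If $\gamma_\phi<-1$, there is a unique finite $\Gamma_c\ge0$ such that the end is*

$$\text{(B) for }0<\Gamma<\Gamma_c,\qquad \text{(S) for }\Gamma=\Gamma_c>0,\qquad \text{(D) for }\Gamma>\Gamma_c .$$

*Moreover $\Gamma_c>0$ whenever $k\le0$ or $q_0<0$.*

Set $\Gamma_c=0$ for $\beta\le1$. When $\Gamma>\Gamma_c$, Section IV B bounds every second history by a solution of type (D). If $k=0$, that history has $3\tilde H^2\geq\rho_{m0}/a^3$ and so expands to $a=\infty$. It also has $a^3\tilde\rho_\phi\le a^3\rho_\phi\to0$ and $\tilde M\geq\rho_{m0}$, so dust finally dominates.

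**Result 4.** *Fix the present data, $\beta$ and $\Gamma>\Gamma_c$. Consider any history with bounded continuous $\tilde\gamma(t)\ge-\beta$ and continuous $\tilde\Gamma(t)\ge\Gamma$. During its present expansion, $\tilde H$ is bounded, and there is no acceleration beyond the scale factor at which the constant model stops accelerating. If $k=0$, then $\tilde q\to1/2$.*

The condition $\Gamma>\Gamma_c$ is sharp. The constant model is one of these histories, and it never stops accelerating when $0<\Gamma\le\Gamma_c$.

### D. Value of the critical rate

Consider the flat dust model with $\beta>1$ and $s_0\le1$, that is, $q_0\ge-1$. The de Sitter solution is the point $(s,x)=(1,\epsilon)$ of (9). We construct the orbit that tends to it.

For a continuous function $\eta:(0,1]\to(0,1]$, define

$$X_\eta(s)=\epsilon\exp\left(-\int_s^1\frac{\eta(\xi)}{\xi}\,d\xi\right),\qquad \Delta_\eta=\frac{\epsilon-X_\eta}{1-s},\qquad \mathcal T\eta=\frac1{2(1+\Delta_\eta)}, \tag{15}$$

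with $\Delta_\eta(1)=\epsilon\eta(1)$. Since $\epsilon s\le X_\eta$, we have $0<\Delta_\eta\le\epsilon$. Thus $\mathcal T\eta$ takes values in $[1/(2\beta),1/2]$. The map $\mathcal T$ reverses pointwise order.

It is also a contraction in the metric $d(\eta,\tilde\eta)=\sup|\ln(\eta/\tilde\eta)|$. If $\tilde\eta\le\lambda\eta$ with $\lambda\ge1$, the inequality $1-e^{-\lambda I}\le\lambda(1-e^{-I})$ for $I\geq0$ gives $\Delta_{\tilde\eta}\le\lambda\Delta_\eta$. The derivative of $\ln(1+\Delta)$ with respect to $\ln\Delta$ is at most $\epsilon/\beta$ for $\Delta\le\epsilon$. Hence

$$d(\mathcal T\eta,\mathcal T\tilde\eta)\le(\epsilon/\beta)\,d(\eta,\tilde\eta).$$

The continuous functions with values in $[1/(2\beta),1/2]$ form a complete space in this metric. So $\mathcal T$ has a unique fixed point $\eta_\infty$.

Now let $s(N)$ solve $s'=3s(1-s)(1+\Delta_{\eta_\infty})$ with $s(0)=s_0$, and put $x=X_{\eta_\infty}(s)$. Then

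$$(1-s)(1+\Delta_{\eta_\infty})=\beta-s-x,\qquad \frac{x'}{x}=\eta_\infty\frac{s'}{s}=\tfrac32(1-s).$$

The pair $(s,x)$ thus solves (9) and tends to $(1,\epsilon)$. By Result 3, $\Gamma_c=3H_0X_{\eta_\infty}(s_0)$.

To obtain bounds, we iterate $\eta_{n+1}=\mathcal T\eta_n$ from the constant

$$\eta_0=\kappa=\frac1{1+\sqrt{2\beta-1}},\qquad\text{which satisfies}\quad 2\kappa+2\epsilon\kappa^2=1 . \tag{16}$$

The first step gives

$$\frac1{\eta_1(s)}=2+2\epsilon\,\frac{1-s^\kappa}{1-s}=\frac1\kappa+2\epsilon\left(\frac{1-s^\kappa}{1-s}-\kappa\right). \tag{17}$$

The weighted geometric–harmonic mean inequality gives $s^\kappa\ge s/[\kappa+(1-\kappa)s]$. So the last bracket is at most $\kappa(1-\kappa)(1-s)/s$. Since $2\epsilon\kappa^2<1$,

$$\frac1{\eta_1}\le\frac1\kappa+\frac{(1-\kappa)(1-s)}{\kappa s}=\frac1{\eta_L},\qquad \eta_L=\frac{\kappa s}{1-\kappa+\kappa s}.$$

Direct integration gives $X_{\eta_L}=\epsilon(1-\kappa+\kappa s)$, and so $\mathcal T\eta_L=\kappa$. Therefore $\eta_2=\mathcal T\eta_1\le\mathcal T\eta_L=\eta_0$.

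Because $\mathcal T$ reverses order, the even iterates decrease to $\eta_\infty$ and the odd iterates increase to it. Finally, $\eta_1$ increases with $s$ by the concavity of $s^\kappa$. Hence $X_{\eta_1}(s_0)\le\epsilon s_0^{\eta_1(s_0)}$.

**Result 5.** *In the flat dust model with $\gamma_\phi<-1$ and $q_0\ge-1$, the numbers $3H_0X_{\eta_n}(s_0)$ converge to $\Gamma_c$ with error $O((\epsilon/\beta)^n)$. They are lower bounds for even $n$ and upper bounds for odd $n$. In particular, with $s_0=|\gamma_\phi|\Omega_{\phi0}$,*

$$3|1+\gamma_\phi|\;s_0^{\,\kappa}\;\le\;\frac{\Gamma_c}{H_0}\;\le\;3|1+\gamma_\phi|\;s_0^{\,\eta_1(s_0)} . \tag{18}$$

Table I evaluates these two closed formulas. In every row they differ by less than $0.1\%$.

**Table I.** Bounds (18) on $\Gamma_c/H_0$ for $\Omega_{\phi0}=0.683$, rounded outwards.

| $\gamma_\phi$ | lower bound | upper bound |
|---|---|---|
| $-1.10$ | 0.2617 | 0.2619 |
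| $-1.20$ | 0.5477 | 0.5480 |
| $-1.25$ | 0.6985 | 0.6988 |
| $-1.26$ | 0.7292 | 0.7295 |
| $-1.30$ | 0.8539 | 0.8542 |
| $-1.40$ | 1.1772 | 1.1774 |

The rate $\Gamma=1.566\times10^{-18}\,\mathrm s^{-1}$ of [10] equals $0.718H_0$ if $H_0=67.3\ \mathrm{km\,s^{-1}Mpc^{-1}}$. By Table I and (13), acceleration then ends for $\gamma_\phi\ge-1.25$, while a Big Rip occurs for $\gamma_\phi\le-1.26$. The cases $-1.3$, $-1.4$ and $-1.5$, for which [10] lists a second transition, therefore end in a Big Rip.

We can now say exactly when a phantom flat dust model that accelerates today has the history deceleration, acceleration, deceleration.

* For $-1<q_0<0$, the critical orbit has $s\to0$ in the past, so $\Gamma_c<\Gamma_{\max}$. This history occurs exactly in the nonempty window $\Gamma_c<\Gamma<\Gamma_{\max}$.
* For $q_0\le-1$, it never occurs. A solution with a decelerated past first reaches $s=1$ with $s'\geq0$, so $x\le\epsilon$ there. In fact $x<\epsilon$, because $(1,\epsilon)$ is an equilibrium. The solution then stays in the region $s>1$, $x<\epsilon$, where $H$ exceeds $H_*$ and increases. It ends in a Big Rip.

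### E. Universes without symmetry

For $\gamma_\phi=-1$, the decay law has a covariant form that needs no further assumption about the dark energy, namely the interacting vacuum of [13]:

$$G_{\mu\nu}=\rho_mu_\mu u_\nu-\rho_\phi g_{\mu\nu},\qquad \nabla^\mu(\rho_mu_\mu u_\nu)=\Gamma\rho_\phi u_\nu .$$

Take any smooth solution with $\rho_m\ge0$ and $\rho_\phi>0$. The Bianchi identity gives $\nabla_\nu\ln\rho_\phi=\Gamma u_\nu$. So $u$ is a unit gradient, and the flow is geodesic and irrotational. Along a flow line, $\rho_\phi=V_0e^{-\Gamma\tau}$, where $\tau$ is proper time and $V_0$ is the value at $\tau=0$.

Let $\theta$ be the expansion and $\sigma_{\mu\nu}$ the shear. Define the local scale factor $\ell$ by $3\dot\ell/\ell=\theta$. With $r=\rho_m/\rho_\phi$, the Raychaudhuri and continuity equations are

$$3\frac{\ddot\ell}{\ell}=\dot\theta+\frac{\theta^2}3=\rho_\phi\left(1-\frac r2\right)-\sigma_{\mu\nu}\sigma^{\mu\nu},\qquad \dot r=\Gamma+(\Gamma-\theta)\,r . \tag{19}$$

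We use a Riccati comparison of the kind familiar from cosmic no-hair theorems [14]. Put $\tau_1=\Gamma^{-1}\ln_+(12V_0/\Gamma^2)$, where $\ln_+=\max(\ln,0)$. For $\tau\ge\tau_1$, we have $\dot\theta+\theta^2/3\le\Gamma^2/12$. The function $\Gamma/2+3/(\tau-\tau_1)$ satisfies the reverse strict inequality and is infinite at $\tau_1$, so it bounds $\theta$ from above.

Hence $\theta\le\Gamma$ for $\tau\ge\tau_1+6/\Gamma$, and from then on $\dot r\ge\Gamma$. After a further time $2/\Gamma$ we have $r>2$, and (19) gives $\ddot\ell<0$.

**Result 6.** *For $\gamma_\phi=-1$, without any symmetry or smallness assumption, every dust flow line has $\ddot\ell<0$ at all proper times*

$$\tau>\frac1\Gamma\left[\,8+\ln_+\frac{12V_0}{\Gamma^2}\right] \tag{20}$$

*at which it exists.*

This bound is sharp up to the additive constant. In the flat dust model, acceleration ends when $\rho_\phi=H^2$, and Result 1 gives $H\le\Gamma/2$ at that time. An initially accelerating solution therefore accelerates at least until $\tau=\Gamma^{-1}\ln(4V_0/\Gamma^2)$.

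## V. Conclusion

We have classified the future of an FRW universe whose dark energy decays into matter at a constant rate, for any curvature and in the presence of radiation. Acceleration requires $\gamma_\phi<-1/3$ and occurs at most once. It is always transient for quintessence and vacuum energy. For phantom energy it is transient exactly when $\Gamma>\Gamma_c$, and this threshold also controls time-dependent models.

This answers the global question left open in [9] and shows when the transient picture of [8,10] is valid. The limit $q\to1/2$ holds only for a flat universe above the critical rate. The formulas for $\Gamma_c$ and the range of $z_t$ apply to the flat dust model, and the inhomogeneous bound applies to $\gamma_\phi=-1$. We have not fitted data or studied the growth of perturbations.
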